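\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On Legendrian products which are not twist spuns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitroglou Rizell and Golovko used Legendrian contact homology to show that the Legendrian product of two knots need not be Legendrian isotopic to a twist spun. We give a short proof of their theorem by means of sheaves. By the Mayer--Vietoris sequence, the self-extensions of a compactly supported simple sheaf on a twist spun never occupy an isolated degree. We then write down products carrying a sheaf for which this fails. The computation amounts to counting the holes of one open subset of the plane.
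\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
We work in jet spaces $J^1M=T^*M\times\R$ with the contact form $dz-\sum_i y_i\,dx_i$, and identify $J^1\R^n$ with $\R^{2n+1}$. The \emph{front} of a Legendrian $\Lambda\subset J^1M$ is its image in $M\times\R$. A \emph{Reeb chord} is a segment parallel to the $z$-axis which joins two distinct points of $\Lambda$. The $1$-jet of a function $a\colon M\to\R$ is $j^1a=\{(x,da(x),a(x))\}$; its front is the graph of $a$.

\subsection{The Legendrian product}
Following Lambert-Cole \cite{LC}, the \emph{product} of two Legendrian knots $\Lambda_1,\Lambda_2\subset\R^3$ is the immersed Legendrian torus
$$\Lambda_1\boxtimes\Lambda_2=\{(x_1,y_1,x_2,y_2,z_1+z_2);\ (x_i,y_i,z_i)\in\Lambda_i\}\subset\R^5.$$
It is embedded precisely when no length occurs among the Reeb chords of both factors.

\subsection{The twist spun}
A smooth family of Legendrians $\Lambda_t\subset J^1\R^n$, with $t$ in an interval or a circle $I$, lifts to a unique Legendrian in $J^1(\R^n\times I)$ by adding a momentum coordinate dual to $t$. This lift is the \emph{suspension} of the family. For a loop of knots $\{\Lambda_\theta\}_{\theta\in S^1}$, the diffeomorphism
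\begin{equation}\label{eq:polar}
\R\times S^1\to\R^2\setminus\{0\},\qquad (x,\theta)\mapsto(e^x\cos\theta,e^x\sin\theta),
\end{equation}
carries the suspension to a Legendrian $\Sigma\{\Lambda_\theta\}\subset J^1\R^2=\R^5$. This is the \emph{twist spun} of Ekholm--K\'alm\'an \cite{EK}.

\subsection{Results}
Dimitroglou Rizell and Golovko \cite{DRG} showed that a product of knots is Legendrian isotopic to a twist spun if all chords of one factor are shorter than all chords of the other. Their main result is that some such hypothesis is needed, and the purpose of this note is to give a simpler proof of it.

\begin{thm}[\cite{DRG}]\label{thm:main}
There are embedded product tori $\Lambda_1\boxtimes\Lambda_2\subset\R^5$ which are not Legendrian isotopic to the twist spun of any loop of Legendrian knots. Such tori occur in infinitely many Legendrian isotopy classes.
\end{thm}

The second sentence is implicit in the computations of \cite{DRG}. Our examples are different from the ones given there. The first of them is the product of the two unknots in Figure~\ref{fig:fronts}, whose fronts are $z=\pm f(x)$ and $z=\pm g(x)$, $|x|\le1$, for
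\begin{equation}\label{eq:example}
f(x)=(1-x^2)^{3/2},\qquad g(x)=\left(100x^4-40x^2-\tfrac12\right)f(x).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.5]
\draw[thick,domain=0:180,samples=91,variable=\t] plot ({1.5*cos(\t)},{sin(\t)*sin(\t)*sin(\t)});
\draw[thick,dashed,domain=180:360,samples=91,variable=\t] plot ({1.5*cos(\t)},{sin(\t)*sin(\t)*sin(\t)});
\draw[thick,domain=0:180,samples=181,variable=\t] plot ({6.5+3.5*cos(\t)},{(100*cos(\t)*cos(\t)*cos(\t)*cos(\t)-40*cos(\t)*cos(\t)-0.5)*sin(\t)*sin(\t)*sin(\t)});
\draw[thick,dashed,domain=180:360,samples=181,variable=\t] plot ({6.5+3.5*cos(\t)},{(100*cos(\t)*cos(\t)*cos(\t)*cos(\t)-40*cos(\t)*cos(\t)-0.5)*sin(\t)*sin(\t)*sin(\t)});
\end{tikzpicture}
\caption{The fronts of the two factors. The graphs of $f$ (left) and $g$ (right) are solid, and those of $-f$ and $-g$ are dashed.}
\label{fig:fronts}
\end{figure}

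We keep two ideas from \cite{DRG}. The first is that the homology attached to a twist spun is that of a mapping cone, and so cannot be nonzero in an isolated degree. The second is to multiply the standard unknot by a stabilised unknot which has both shorter and longer chords. In \cite{DRG} these ideas are carried out in Legendrian contact homology. This requires the computation of the Chekanov--Eliashberg algebra of a twist spun from \cite{EK}, the invariance of bilinearised homology under DG-homotopy, an exact filling of the product to supply an augmentation, and an isotopy of the product that removes most of its chords.

None of these steps is needed here. We use instead the sheaf invariants of Guillermou--Kashiwara--Schapira \cite{GKS} and Shende--Treumann--Zaslow \cite{STZ}. The cone structure then comes from covering the circle by two arcs (Section~\ref{sec:spun}). On the side of the product, the front consists of the four graphs $z=\pm f(x_1)\pm g(x_2)$, the sheaf can be written down directly, and the isolated degree comes from a hole in the set $\{f(x_1)+g(x_2)<0\}$ (Section~\ref{sec:proof}).

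A cone description for generating family homology is due to Sabloff--Sullivan \cite{SS}. Sheaves on twist spuns and on suspensions have been studied in terms of sheaves on the fibre by Hughes--Roy \cite{HR} and Kilgore \cite{Kil}, so Proposition~\ref{prop:spun} below should be regarded as a version of a known principle. The sheaf in Section~\ref{sec:proof} is modelled on Guillermou's doubling construction \cite{Gui}. For the general relation between self-extensions and Reeb chords, see Li \cite{Li}. The proof does not rely on any of these five papers.

\section{Background}

This section collects general facts about sheaves, for which the reference is \cite{KS}. Fix a field $\F$. By a \emph{sheaf} we mean an object of the locally bounded derived category of sheaves of $\F$-vector spaces, and $\Ext^j(F,G)=\Hom(F,G[j])$. The constant sheaf on a locally closed set $Z$, extended by zero, is denoted by $\F_Z$. An object is \emph{built from} a finite list of objects if it is obtained from them by successive extensions, each entry being used once.

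\subsection{Sheaves on a Legendrian}
For $\Lambda\subset J^1M$, let $\Sh(\Lambda)$ be the category of sheaves on $M\times\R$ whose microsupport lies in the union of the zero section and the cone
$$\{(x,z;-\tau y,\tau);\ (x,y,z)\in\Lambda,\ \tau>0\}\subset T^*(M\times\R).$$
This category is closed under extensions, and its objects are locally constant away from the front. The basic example is
$$E(a)=\F_{\{z\ge a(x)\}}\in\Sh(j^1a),$$
where $a$ is any $C^1$ function \cite[Example 1.2]{GKS}.

We also need the notion of a \emph{simple} sheaf, that is, one of microlocal rank one \cite[Definition 7.5.4]{KS}. Near a point where the front is a single smooth sheet $z=a(x)$, it means that $F$ is a shift of $E(a)$ modulo locally constant sheaves. The stalks on the two sides of the sheet then fit in a distinguished triangle whose third term is one-dimensional. If $\Lambda$ is connected and $F\in\Sh(\Lambda)$ is simple at one point of $\Lambda$, then it is simple at every point \cite[\S7.5]{KS}. We write $\Sc(\Lambda)$ for the class of simple sheaves in $\Sh(\Lambda)$ with compact support.

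\subsection{Invariance}
\begin{thm}[{\cite[Proposition 3.12]{GKS}, \cite[\S7.5]{KS}}]\label{thm:gks}
Let $\Lambda_t\subset\R^{2n+1}$ be an isotopy of closed connected Legendrians, parametrised by an open interval $I$, and let $L$ be its suspension. For each $t\in I$, the restriction $F\mapsto F_t$ to the slice at time $t$ is an equivalence $\Sh(L)\to\Sh(\Lambda_t)$. Moreover, $F$ is simple if and only if $F_t$ is.
\end{thm}

The equivalence is stated in \cite{GKS} for ambient isotopies, and applies here by the Legendrian isotopy extension theorem. The last sentence is the invariance of microlocal rank under a non-characteristic restriction transverse to the Legendrian.

\begin{cor}\label{cor:inv}
Let $\Lambda_0,\Lambda_1\subset\R^{2n+1}$ be closed, connected and Legendrian isotopic. For every $F_0\in\Sc(\Lambda_0)$ there is an $F_1\in\Sc(\Lambda_1)$ with $\Ext^*(F_1,F_1)\cong\Ext^*(F_0,F_0)$.
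\end{cor}
\begin{proof}
Extend $F_0$ to $F\in\Sh(L)$ and restrict to $t=1$. Outside a ball containing all the fronts for $t\in[0,1]$, the sheaf $F$ is locally constant and vanishes at $t=0$. Hence $F_1$ has compact support.
\end{proof}

\subsection{Finite dimensionality}
\begin{lem}\label{lem:finite}
If a closed connected Legendrian $\Lambda\subset\R^{2n+1}$ is Legendrian isotopic to a real analytic one, then there is a constant $C<\infty$ such that $\dim\Ext^*(F,F)\le C$ for all $F\in\Sc(\Lambda)$.
\end{lem}

Every knot satisfies the hypothesis: approximate its $x$ and $y$ coordinates by trigonometric polynomials, keeping $\oint y\,dx=0$.

\begin{proof}
By Corollary~\ref{cor:inv} we may take $\Lambda$ to be analytic. By \cite[\S\S8.2--8.4]{KS} there is then a locally finite triangulation of $\R^{n+1}$ such that every $F\in\Sh(\Lambda)$ has constant cohomology sheaves on each open simplex $\sigma$, and the spaces $\Ext^*(\F_\sigma,\F_{\sigma'})$ are finite dimensional. A sheaf $F\in\Sc(\Lambda)$ vanishes outside any ball containing the front. It is therefore built from shifts of a fixed finite set of sheaves $\F_\sigma$, each occurring as often as the total dimension of a stalk on $\sigma$. So it suffices to bound the stalk at a given point $q$ independently of $F$.

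If $q$ is not on the front, join it to infinity by a generic path. This path crosses the front finitely many times, always through a single smooth sheet, and the number of crossings bounds the stalk. If $q$ is on the front, consider the vertical line through $q$. It meets the front in a finite set, because $z$ is constant on each of the finitely many components of $\Lambda\cap\{x=\mathrm{const}\}$. The restriction of $F$ to this line has microsupport in $\{\tau\ge0\}$, so its stalk at $q$ agrees with the stalks slightly above $q$. These have already been bounded.
\end{proof}

\section{A structural result for sheaves on twist spuns}\label{sec:spun}

\begin{prop}\label{prop:spun}
Let $\{\Lambda_\theta\}$ be a loop of Legendrian knots, and let $F\in\Sc(\Sigma\{\Lambda_\theta\})$. There are integers $q_j\ge0$ such that
$$\dim\Ext^j(F,F)=q_j+q_{j-1}\qquad\text{for all } j\in\Z.$$
In particular, if $\Ext^{j-1}(F,F)=\Ext^{j+1}(F,F)=0$, then $\Ext^j(F,F)=0$.
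\end{prop}
\begin{proof}
The front avoids a solid cylinder around the $z$-axis. On this cylinder $F$ is locally constant, and hence zero, since its support is compact. Using \eqref{eq:polar} we may thus regard $F$ as a compactly supported simple sheaf on the suspension of the loop.

For an open arc $I\subsetneq S^1$, let $F_I$ be the restriction of $F$ to $\{\theta\in I\}$, and put $V^j(I)=\Ext^j(F_I,F_I)$. By Theorem~\ref{thm:gks}, for every $\theta\in I$ we have $F_\theta\in\Sc(\Lambda_\theta)$ and
$$V^j(I)\cong\Ext^j(F_\theta,F_\theta).$$
The dimension of $V^j(I)$ is therefore independent of $I$, and it is finite by Lemma~\ref{lem:finite}.

Cover $S^1$ by two arcs $I_1,I_2$ whose intersection consists of two arcs $I_3,I_4$. The Mayer--Vietoris sequence of $R\mathcal{H}om(F,F)$ reads
\begin{multline*}
\cdots\to\Ext^j(F,F)\to V^j(I_1)\oplus V^j(I_2)\\
\xrightarrow{\ \alpha_j\ }V^j(I_3)\oplus V^j(I_4)\to\Ext^{j+1}(F,F)\to\cdots.
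\end{multline*}
The source and target of $\alpha_j$ have the same finite dimension, so we can take $q_j=\dim\ker\alpha_j=\dim\coker\alpha_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The family of examples}
Let $f(x)=(1-x^2)^{3/2}$ for $|x|\le1$, and $f(x)=0$ otherwise. This is a $C^1$ function on $\R$. Fix $m\ge1$, and let $g=pf$, where $p$ is a polynomial with $p(\pm1)>0$, chosen so that the critical points of $g$ in $(-1,1)$ are $s_0<s_1<\dots<s_{2m+2}$ and satisfy
\begin{itemize}
\item $g(s_i)>1$ for $i=0$ and $i=2m+2$;
\item $g(s_i)<-1$ for odd $i$;
\item $-1<g(s_i)<0$ for $i=2,4,\dots,2m$.
\end{itemize}
To find $p$, take a smooth function on $(-1,1)$ which equals $f$ near the ends and has nondegenerate critical points of this kind, divide it by $f$, and approximate in $C^2$ by a polynomial. For $m=1$ one can use \eqref{eq:example}.

Let $\Lambda_g$ be the union of $j^1g$ and $j^1(-g)$ over $[-1,1]$. It is a real analytic Legendrian curve, parametrised by $x=\cos u$, $z=p(\cos u)\sin^3u$, and it is embedded since $g(s_i)\ne0$. Its Reeb chords have the lengths $2|g(s_i)|\neq2$. The knot $\Lambda_f$, defined in the same way, has a single chord, of length $2$. Hence
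$$T_m=\Lambda_f\boxtimes\Lambda_g\subset\R^5$$
is an embedded real analytic torus. From now on $f$ stands for $f(x_1)$ and $g$ for $g(x_2)$. Then $T_m$ is the union of the $1$-jets of the four functions $\pm f\pm g$ over the square $[-1,1]^2$.

\subsection{Preliminary results}
Consider the four sheaves
$$E_{ij}=E\big((2i-1)f+(2j-1)g\big),\qquad i,j\in\{0,1\},$$
on $\R^3$. Recall that there is a surjective restriction map $E(a)\to E(b)$ wherever $a\le b$.

\begin{prop}\label{prop:sheaf}
There is a sheaf $F\in\Sc(T_m)$ which is built from the four sheaves $E_{ij}[-i-j]$.
\end{prop}
\begin{proof}
Since $f\ge0$, we can form
\begin{align*}
P&=\ker(E_{00}\to E_{10})=\F_{\{-f\le z+g<f\}},\\
Q&=\ker(E_{01}\to E_{11})=\F_{\{-f\le z-g<f\}}.
\end{align*}
For $x_2\notin[s_0,s_{2m+2}]$ we have $g\ge0$, so there the restriction maps $E_{i0}\to E_{i1}$ induce a map $\varphi\colon P\to Q$. Near $x_2=s_0$ and $x_2=s_{2m+2}$ we have $g>1\ge f$, so there the supports of $P$ and $Q$ are disjoint and $\varphi$ vanishes. Thus $\varphi$ extends by zero to all of $\R^3$. Let $F$ be the complex $P\xrightarrow{\varphi}Q$, placed in degrees $0$ and $1$. By construction it is built from the $E_{ij}[-i-j]$.

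For $|x_1|>1$ both $P$ and $Q$ vanish, and for $|x_2|>1$ the map $\varphi$ is the identity. So $F$ has compact support, lying over the square $[-1,1]^2$. Its microsupport is contained in the union of those of the $E_{ij}$, and therefore $F\in\Sh(T_m)$. Finally, near the point of the top sheet $z=f+g$ above $(0,s_0)$, all the $E_{ij}$ except $E_{11}$ are constant. Hence $F$ is simple there, and so everywhere on $T_m$.
\end{proof}

\begin{lem}\label{lem:hom}
For continuous functions $a,b\colon\R^2\to\R$ we have
$$\Ext^*(E(a),E(b))\cong H^*(\R^2,\{b<a\};\F).$$
\end{lem}
\begin{proof}
The left-hand side is the cohomology of $E(b)$ with supports in $\{z\ge a\}$, that is, the cohomology of the pair $(\{b\le z\},\{b\le z<a\})$. This pair deformation retracts vertically onto the graph of $b$, where it becomes $(\R^2,\{b<a\})$.
\end{proof}

\begin{prop}\label{prop:ext}
The sheaf $F$ from Proposition~\ref{prop:sheaf} satisfies
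$$\Ext^d(F,F)\cong\begin{cases}\F^m,& d=4;\\ 0,& d=3\text{ or }d\ge5.\end{cases}$$
\end{prop}
\begin{proof}
The complex $\RHom(F,F)$ is built from the sixteen complexes
$$\RHom(E_{ij}[-i-j],E_{i'j'}[-i'-j']).$$
Put $u=i'-i$ and $v=j'-j$. By Lemma~\ref{lem:hom}, the cohomology of such a complex in degree $d$ is
\begin{equation}\label{eq:piece}
H^{d-u-v}(\R^2,\{uf+vg<0\};\F).
\end{equation}
Note that $J=\{x_2;\ g(x_2)<0\}$ is an open interval.

\emph{The case $u+v\le0$.} For any open set $U\subset\R^2$ we have $H^r(\R^2,U;\F)=0$ when $r\ge3$. So \eqref{eq:piece} vanishes for $d\ge3$.

\emph{The case $u+v=1$.} The set in \eqref{eq:piece} is either $\{f<0\}=\emptyset$ or the strip $\{g<0\}=\R\times J$. So \eqref{eq:piece} vanishes for $d\ge2$.

\emph{The case $u=v=1$.} This occurs for exactly one of the sixteen complexes, and the set is $U=\{f+g<0\}\subset\R\times J$. Every point of $U$ is joined horizontally, within $U$, to one of the segments $\{\pm1\}\times J$. These two segments are joined by the line $\{x_2=s_1\}\subset U$. Hence $U$ is connected.

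Each nonempty horizontal slice of $\R^2\setminus U$ is an interval containing $x_1=0$, and is bounded when $x_2\in J$. The components of $\R^2\setminus U$ thus correspond to those of $\{x_2;\ g(x_2)\ge-1\}$. The latter set consists of two rays and $m$ compact subintervals of $J$, one around each of $s_2,s_4,\dots,s_{2m}$. So $U$ has exactly $m$ holes, and $H^1(U;\F)\cong\F^m$ by Alexander duality. It follows that \eqref{eq:piece} is $\F^m$ for $d=4$, and zero otherwise.

Altogether, the only cohomology that the sixteen complexes have in degrees $d\ge3$ is one copy of $\F^m$ in degree $4$. The claim follows from the long exact sequences of the extensions.
\end{proof}

\subsection{The product is not a twist spun}
Suppose that $T_m$ is Legendrian isotopic to a twist spun $\Sigma\{\Lambda_\theta\}$. By Corollary~\ref{cor:inv} and Proposition~\ref{prop:ext} there is a sheaf $G\in\Sc(\Sigma\{\Lambda_\theta\})$ with
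$$\Ext^3(G,G)=0,\qquad\Ext^4(G,G)\cong\F^m\ne0,\qquad\Ext^5(G,G)=0.$$
This contradicts Proposition~\ref{prop:spun}.

Finally, if $T_m$ is Legendrian isotopic to $T_{m_0}$, then in the same way $\Sc(T_{m_0})$ contains a sheaf $G$ with $\dim\Ext^4(G,G)=m$. By Lemma~\ref{lem:finite} this happens for only finitely many $m$ once $m_0$ is fixed. So the tori $T_m$ represent infinitely many Legendrian isotopy classes. \qed

\end{document}
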